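\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\N}{\mathbf N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\epsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Non-selfadjoint perturbations of operators with periodic flow in
2 dimensions: a short proof of the eigenvalue asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
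Hitrik and Sj\"ostrand determined, modulo $\cO(h^\infty)$, the eigenvalues in
certain rectangles for non-selfadjoint perturbations of strength $\eps$ of an
analytic selfadjoint $h$-pseudodifferential operator in dimension 2 with
periodic classical flow. We give a shorter proof. One explicit similarity of
$L^2$ brings the problem into the $C^\infty$ calculus, and one linear equation
yields the normal form, both for regular values and for extrema of the averaged
perturbation. The proof works on $\R^2$ and on compact surfaces, for
$h\ll\eps\ll1$, and for $h^2\ll\eps\ll1$ if the subprincipal symbol vanishes.
\end{abstract}

\section{Introduction}\label{s1}

In \cite{HiSj}, M.~Hitrik and J.~Sj\"ostrand studied perturbations of strength
$\eps$ of a selfadjoint operator in dimension 2 whose classical flow is
periodic. Building on the Bohr--Sommerfeld rule of \cite{MeSj}, they showed that
the eigenvalues in suitable rectangles form a distorted lattice or half-lattice.
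Their Theorems 6.2 and 6.6 cover the range $h\ll\eps\le\cO(h^\delta)$, and their
Theorems 6.4 and 6.7 go down to $h^2\ll\eps$ when the subprincipal symbol
vanishes. Sj\"ostrand \cite{Sj3} treated the lattice case for
$h^{\delta_0}\le\eps\le\eps_0$, $\delta_0<1/2$, and raised the question of the
half-lattice in that range. Related results in dimension 1 can be found in
\cite{Ro,DeLF,Re}.

The proof in \cite{HiSj} uses averaging to all orders in $\eps$, a two-term
Egorov theorem for multivalued operators, a separate normal form for each
geometry, two successive deformations of the Hilbert space, and global Grushin
problems. The aim of this paper is to prove the four theorems together without
these steps. The restriction $\eps\le\cO(h^\delta)$ will not be needed.

Let $M$ be $\R^2$, or a compact real-analytic surface with a positive analytic
density. We call an operator on $M$ \emph{analytic} if it is of the following
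kind. For $M=\R^2$, it is the Weyl quantization of a symbol that is holomorphic
and $\cO(m(\Re(x,\xi)))$ in a fixed tube around $\R^4$, where $m\ge1$ is an
order function. For compact $M$, it has the form
$\sum_{|\gamma|\le m}a_\gamma(x;h)(hD_x)^\gamma$ in analytic charts, with
coefficients holomorphic and bounded in fixed complex neighborhoods. In both
cases we require an asymptotic expansion in powers of $h$ in the space of such
symbols or coefficients.

Let $P_\eps$ be an analytic operator which, together with its expansion, depends
smoothly on $\eps\in{\rm neigh}(0,\R)$. Write its principal symbol as
$p_\eps=p+i\eps q+\cO(\eps^2)$. We assume that
\begin{equation}\label{ell}
P_0\text{ is formally selfadjoint, and }|p_\eps|\ge m/C
\text{ outside a compact set,}
\end{equation}
with $m$ replaced by $\av\xi^m$ in the compact case. The domain of $P_\eps$ is
the natural Sobolev space $H(m)$, and $P_\eps-z$ is Fredholm of index 0 for
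small $z,\eps,h$. We also assume that for $E$ near 0,
\begin{equation}\label{per}
\text{the $H_p$-flow on $p^{-1}(E)$ has a period $T(E)>0$ which is analytic in
$E$.}
\end{equation}
Define $g$ by $g'=T/2\pi$, $g(0)=0$, and put $f=g^{-1}$, $\tau=g\circ p$. The
$H_\tau$-flow is then a circle action near $p^{-1}(0)$. Let $\av q$ be the
average of $q$ under this action. Fix $F_0\in\R$ and put
\[
\Lambda=\{p=0,\ \Re\av q=F_0\}\subset T^*M .
\]
We assume that $\Im\av q$ is an analytic function of $p$ and $\Re\av q$ near
$\Lambda$, that $T(0)$ is the minimal period of each orbit in $\Lambda$, and
that each component of $\Lambda$ is of one of two types.

\smallskip\noindent
I) The differentials $dp$ and $d\Re\av q$ are independent along it. It is then a
Lagrangian torus.

\smallskip\noindent
II) It is a single orbit, at which $\Re\av q$, as a function on the space of
orbits in $p^{-1}(0)$, has a non-degenerate extremum.

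\smallskip\noindent
By compactness there are finitely many components. Put $\nu=1$ in general; if
the subprincipal symbol of $P_0$ vanishes we may take $\nu=2$. The main result
is Theorem \ref{main}. It says that for $Ch^\nu\le\eps\le1/C$, the eigenvalues
of $P_\eps$ in
\begin{equation}\label{rect}
\cR_C=\{z\in\C;\ |\Re z|<1/C,\ |\Im z-\eps F_0|<\eps/C\}
\end{equation}
are, modulo $\cO(h^\infty)$, the values of a holomorphic symbol
$f(I_1)+i\eps\av q(I)+\dots$ on a lattice for each component of type I, and on a
half-lattice for each component of type II.

Three observations shorten the proof. First, a small complex canonical
transformation $\kappa$ can be realized by an invertible operator $W$ on
$L^2(M)$, such that $W^{-1}P_\eps W$ is an ordinary $C^\infty$
pseudodifferential operator. No weighted spaces or almost holomorphic extensions
are needed for this. Second, the linearized conjugacy equation can be solved by
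one Fourier series, uniformly down to $\eps=0$ and for both types. Third, a
single commutator estimate, with an error $o(1)$ rather than $\cO(h^\infty)$,
controls the region away from $\Lambda$.

Several ingredients come from earlier work. The first order averaging and the
use of $h^\nu/\eps$ as an independent parameter are taken from \cite{HiSj}, and
the absence of small divisors was exploited in \cite{MeSj,Sj3}. The idea of
deforming phase space into the complex domain goes back to \cite{HeSj,Sj2}. Our
$W$ is a Fourier integral operator with complex phase, written in the wave
packet form used for real transformations in \cite{CoFe,HeKl,SwRo}. We also use
Kolmogorov's quadratic iteration, Moser's deformation argument \cite{Mo}, and
quantum averaging as in \cite{We,Co}. No result of \cite{HiSj} is used. We rely
on the $C^\infty$ semiclassical calculus \cite{DiSj,Zw}, stationary phase,
action-angle coordinates, and, for $\nu=2$, the classical selfadjoint formula
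(\ref{mono}).

Section \ref{s2} constructs $W$ from $\kappa$, and Section \ref{s3} constructs
$\kappa$. Section \ref{s4} gives the normal form of the operator. In Section
\ref{s5} we pass to the spectrum and state the theorem. The appendix contains
the estimates on wave packets.

\section{Quantization of complex canonical transformations by similarities}
\label{s2}

Let $Z$ be a complexification of $T^*M$, with the holomorphic forms
$\theta=\xi\cdot dx$ and $\sigma=d\theta$. We write $\{a,b\}=H_ab$, where
$\iota_{H_a}\sigma=-da$. A \emph{formal symbol} is a series $\sum h^ja_j$, given
in analytic charts, and products of formal symbols are operator products. It is
\emph{holomorphic} near a set if all the $a_j$ extend holomorphically to a common
complex neighborhood of that set. Throughout, $\lambda$ is a small real vector
parameter, independent of $h$. Coefficients are smooth in $\lambda$, and
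remainders and neighborhoods are uniform in $\lambda$.

If $M$ is compact, embed it analytically in some $\R^N$ \cite{Gr}, and identify
covectors with tangent vectors by the Euclidean metric. In both cases put
\[
\varphi_\alpha(x)=h^{-1/2}e^{i\phi(x,\alpha)/h},\qquad
\phi(x,\alpha)=\alpha_\xi\cdot(x-\alpha_x)+\tfrac i2(x-\alpha_x)^2,\qquad x\in M.
\]
This is holomorphic in $\alpha=(\alpha_x,\alpha_\xi)\in Z$. At $x=\alpha_x$ we
have $d_x\phi=\alpha_\xi$ and $d_\alpha\phi=-\theta$. Let $d\alpha$ be the
symplectic volume divided by $4\pi^3h^2$. The following lemma is proved in the
appendix.

\begin{lemma}\label{packets}
Let $K\subset T^*M$ be compact and let $A$ be analytic.

\noindent{\rm (a)} In a complex neighborhood of the diagonal of $K\times K$,
\[
(A\varphi_\beta|\varphi_{\bar\alpha})
=e^{i\Psi(\alpha,\beta)/h}\,b(\alpha,\beta;h)+\cO(e^{-1/Ch}),
\qquad b\sim\textstyle\sum h^jb_j,
\]
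with $\Psi$ and $b$ holomorphic. On the diagonal, $\Psi=0$ and
$d_\alpha\Psi=-d_\beta\Psi=\theta$. For real arguments,
$\Im\Psi\ge|\alpha-\beta|^2/C$. The $b_j$ are obtained by applying differential
operators with holomorphic coefficients to the formal symbol of $A$, at a point
which equals $\alpha$ when $\beta=\alpha$. In particular $b_0(\alpha,\alpha)$ is
the principal symbol of $A$ times a non-vanishing factor.

\noindent{\rm (b)} For every $r>0$, we have
$(A\varphi_\beta|\varphi_{\bar\alpha})=\cO(e^{-1/Ch})$ when $|\alpha-\beta|\ge r$
and $\alpha,\beta$ lie in a small enough complex neighborhood of $K$.

\noindent{\rm (c)} There is a pseudodifferential operator $E\ge0$, vanishing
microlocally near $K$, with $E-1$ compactly microlocalized and smoothing, such
that $EA\varphi_\beta=\cO(e^{-1/Ch})$ in $C^\infty(M)$ (in $\mathcal S$ if
$M=\R^2$) for $\beta$ in a complex neighborhood of $K$.

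\noindent The neighborhoods, the exponential rates, $\Psi$ and $E$ depend on $A$
only through its domain of holomorphy.
\end{lemma}

\begin{prop}\label{sim}
Let $\kappa=\kappa_\lambda:T^*M\to Z$ be a smooth family of $C^\infty$ maps with
$\kappa^*\sigma=\sigma$, equal to the identity for $\lambda=0$ and outside a
fixed compact set. For small $\lambda$ and $h$ there is an invertible operator
$W$ on $L^2(M)$, with $W^{\pm1}-1$ smoothing, with the following property. If
$A$ is analytic in a given complex domain, with formal symbol $a$, then
$W^{-1}AW-A$ is a compactly microlocalized pseudodifferential operator, and
$W^{-1}AW$ has the formal symbol
\begin{equation}\label{K}
\cK_\lambda a=a\circ\kappa+\sum_{j\ge1}h^j\sum_{|\gamma|\le N_j}
c_{j\gamma}\cdot(\partial^\gamma a)\circ\kappa .
\end{equation}
The $c_{j\gamma}$ vanish on open sets where $\kappa=\id$, and are holomorphic in
a common neighborhood of any compact set near which $\kappa$ is holomorphic.
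Moreover $\cK_\lambda(aa')=(\cK_\lambda a)(\cK_\lambda a')$ for all locally
defined holomorphic formal symbols $a,a'$.
\end{prop}

The norm of $W$ may be exponentially large. This is harmless, since a similarity
preserves eigenvalues and their multiplicities.

\begin{proof}
Let $K$ be a large ball in $\R^4$, or a large ball bundle, outside which
$\kappa=\id$. Since $H^1_c(T^*M)\simeq H_3(M)=0$, we have
$\kappa^*\theta-\theta=d\psi$ with $\psi=\cO(\lambda)$ supported in $K$. Take $E$
from Lemma \ref{packets}(c), and $\chi\in C_0^\infty(T^*M;[0,1])$ equal to 1
near $K$ and near the microsupport of $E-1$. Put
\begin{equation}\label{W}
\begin{split}
W_\kappa u&=Eu+\int\chi(\alpha)e^{i\psi(\alpha)/h}\,
(u|\varphi_\alpha)\,\varphi_{\kappa(\alpha)}\,d\alpha,\\
W'_\kappa u&=Eu+\int\chi(\alpha)e^{-i\psi(\alpha)/h}\,
(u|\varphi_{\overline{\kappa(\alpha)}})\,\varphi_\alpha\,d\alpha .
\end{split}
\end{equation}
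We claim that $W'_\kappa AW_\kappa$ is pseudodifferential.

Consider first the product of the two integrals with $A$ in between, and apply
Lemma \ref{packets}(a),(b) on ${\rm supp}\,\chi$. The errors $\cO(e^{-1/Ch})$
absorb the factors $e^{\pm i\psi/h}=e^{\cO(\lambda)/h}$ when $\lambda$ is small.
What remains is
\begin{equation}\label{double}
u\mapsto\iint e^{i\Psi_\kappa(\alpha,\beta)/h}\chi(\alpha)\chi(\beta)\,
b(\kappa(\alpha),\kappa(\beta);h)\,(u|\varphi_\beta)\,\varphi_\alpha\,
d\alpha\,d\beta,
\end{equation}
cut off to a neighborhood of the diagonal, where
\[
\Psi_\kappa(\alpha,\beta)=\Psi(\kappa(\alpha),\kappa(\beta))
-\psi(\alpha)+\psi(\beta).
\]
On the diagonal, $\Psi_\kappa=0$ and
$d_\alpha\Psi_\kappa=-d_\beta\Psi_\kappa=\kappa^*\theta-d\psi=\theta$. Thus
$\Psi_\kappa-\Psi=\cO(\lambda)|\alpha-\beta|^2$, and consequently
$\Im\Psi_\kappa\ge|\alpha-\beta|^2/C$.

The kernel of (\ref{double}) is therefore negligible off the diagonal. We compute
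its symbol at $(x,\eta)$ in a chart, by applying it to $e^{iy\cdot\eta/h}$ times
a cutoff. This gives $h^{-5}$ times an integral over the ten variables
$(\alpha,\beta,y)$, with the phase
\[
\Phi=\phi(x,\alpha)+\Psi_\kappa(\alpha,\beta)-\overline{\phi(y,\beta)}
+(y-x)\cdot\eta .
\]
We have $\Im\Phi\ge(|x-\alpha_x|^2+|\alpha-\beta|^2+|y-\beta_x|^2)/C$, and
$\partial_y\Phi=\eta-\beta_\xi$ where $\Im\Phi=0$. So the only critical point
with $\Im\Phi=0$ is $\alpha=\beta=(x,\eta)$, $y=x$, and $\Phi$ vanishes there.
This point is non-degenerate. Indeed, since $\Im\Phi''\ge0$, a complex vector in
the kernel of $\Phi''$ is in the kernel of $\Im\Phi''$. Hence
$\delta\alpha=\delta\beta$ and $\delta\alpha_x=\delta y=0$, and the $y$-row of
$\Phi''$ then gives $\delta\beta_\xi=0$.

By stationary phase \cite[Theorems 7.7.1, 7.7.5]{Ho}, the symbol has an
expansion in powers of $h$, and it is negligible for large $(x,\eta)$. Each
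coefficient is $(\det\Phi'')^{-1/2}$ times a universal polynomial in
$(\Phi'')^{-1}$ and the derivatives of the phase and the amplitude at the
critical point. The expansion can be differentiated in $(x,\eta)$, by
interpolation, because all derivatives are polynomially bounded in $1/h$. So
(\ref{double}) is pseudodifferential. The same computation without the variable
$\beta$ shows that $W_{\id}=W'_{\id}$ is a pseudodifferential operator with
positive principal symbol, whose formal symbol is holomorphic near $K$.

It remains to consider the terms of $W'_\kappa AW_\kappa$ that contain $E$. Split
$\chi$ into a part supported close to $K$ and a part vanishing near $K$. The
first part contributes exponentially small terms, by Lemma \ref{packets}(c) for
$A$ and $A^*$. The other terms are pseudodifferential, independent of $\lambda$,
and microlocally zero near $K$. This proves the claim.

For $A=1$ and small $\lambda$, the operator $W'_\kappa W_\kappa$ is elliptic, as
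it is so for $\lambda=0$. It thus has a pseudodifferential inverse, and
$W_\kappa$ is injective. Since $W_\kappa-1$ is compact, $W_\kappa$ is invertible,
and
\[
W_\kappa^{-1}AW_\kappa=(W'_\kappa W_\kappa)^{-1}W'_\kappa AW_\kappa .
\]
Put $W=W_\kappa W_{\id}^{-1}$. The form of the stationary phase coefficients
gives (\ref{K}) and the holomorphy. These coefficients are local, and $\psi$
enters only through its differences, so $\cK_\lambda$ is the identity on open
sets where $\kappa=\id$.

Finally, at each order in $h$ and at each point $\alpha$, multiplicativity is an
identity between finite jets of $a$ and $a'$ at $\kappa(\alpha)$. It holds for
global analytic differential operators, since conjugation is multiplicative. The
operators generated by polynomials on the ambient Euclidean space and by $h/i$
times the tangential parts of constant vector fields realize all finite jets. So
the identity holds in general.
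\end{proof}

\section{Reduction of the principal symbol}\label{s3}

We work near one component of $\Lambda$. The different components are treated
simultaneously, in disjoint neighborhoods. Put
\[
\begin{array}{lll}
Y=(\R/2\pi\Z)^2,& I=(\xi_1,\xi_2)&\text{for type I,}\\[2pt]
Y=(\R/2\pi\Z)\times\R,& I=(\xi_1,\tfrac12(x_2^2+\xi_2^2))&\text{for type II.}
\end{array}
\]
By the action-angle theorem, there is a real analytic canonical transformation
$\Theta$ from a neighborhood of $\{I=0\}\subset T^*Y$ onto a neighborhood of the
component, in terms of which
\[
\tau=I_1,\qquad \av q=\av q(I),\qquad \partial_{I_2}\Re\av q(0)\ne0 .
\]
See \cite{Ar} for type I, and \cite{It} or Remark \ref{aa} for type II. The
minimality of the period is what allows us to take $I_1=\tau$.

Each periodic variable $x_j$ describes a cycle in $\Lambda$, the first one being
an $H_p$-orbit. Let $S_j$ be its action $\int\theta$, and $k^0_j$ its Maslov
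index, with the sign convention of (\ref{mono}). On $Y$ we use functions that
satisfy $u(x+2\pi e_j)=e^{-i(S_j/h+\pi k_j^0/2)}u(x)$ in these variables. They
have an orthonormal basis of joint eigenfunctions of the Weyl quantizations
$I^w=(I_1^w,I_2^w)$, with the eigenvalues
\begin{equation}\label{lattice}
I(k)=\begin{cases}
h(k-\frac{k^0}4)-\frac S{2\pi},\quad k\in\Z^2,&\text{for type I,}\\[4pt]
\bigl(h(k_1-\frac{k^0_1}4)-\frac{S_1}{2\pi},\ h(k_2+\frac12)\bigr),
\quad k\in\Z\times\N,&\text{for type II.}
\end{cases}
\end{equation}

We quantize $\Theta$ by the integral in (\ref{W}):
\[
Uu=\int_{T^*Y}\chi(\alpha)e^{i\psi(\alpha)/h+ik^0\cdot\alpha_x/4}\,
(u|\varphi_\alpha)_{L^2(\R^2)}\,\varphi_{\Theta(\alpha)}\,d\alpha,
\qquad d\psi=\Theta^*\theta-\theta .
\]
Here $\chi=1$ near $\{I=0\}$, and $k_2^0=0$ for type II. The periods of $\psi$
are the $S_j$, so the integrand is single-valued. As $\Theta$ is real, $U$ is an
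ordinary elliptic Fourier integral operator \cite{CoFe,SwRo}, and
$A\mapsto U^{-1}AU$ is an isomorphism between the algebras of formal symbols. It
preserves holomorphy. To see this, compute $U^*AU$ as in (\ref{double}); the
bound $\Im\Psi_\Theta\ge|\alpha-\beta|^2/C$ is immediate because $\Theta$ and
$\psi$ are real. From now on we identify operators near the component with their
Weyl symbols on $T^*Y$.

\begin{lemma}\label{P0}
We can choose $U$ so that $P_0=f(\tau)+h^\nu R$, where $R=R_0+hR_1+\dots$ is a
holomorphic formal symbol.
\end{lemma}

\begin{proof}
This is clear for $\nu=1$. Let $\nu=2$, extend $g$ to a real function in
$C_0^\infty(\R)$, and put $A=g(P_0)$. Near $\Lambda$, this selfadjoint operator
has a $2\pi$-periodic flow and vanishing subprincipal symbol. The classical
formula for the propagator over one period (\cite{HeRo},
\cite[Chapter 15]{DiSj}) states that, microlocally there,
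\begin{equation}\label{mono}
e^{-2\pi iA/h}=e^{i(S_1/h+\pi k_1^0/2)}+\cO(h).
\end{equation}
On $Y$, this constant is $e^{-2\pi iD_{x_1}}$. Write $A=\xi_1+ha+\cO(h^2)$, with
$a$ holomorphic. Then $e^{2\pi iD_{x_1}}e^{-2\pi iA/h}$ is pseudodifferential
with principal symbol $\exp(-i\int_0^{2\pi}a\,dx_1)$, and this equals 1 by
(\ref{mono}). So $\exp(-i\int_0^{x_1}a\,dx_1)$ is periodic in $x_1$. Composing
$U$ with its quantization removes $a$, and then $P_0=f(\tau)+\cO(h^2)$.
\end{proof}

Let $\lambda=(\eps,\mu)$, where $\mu$ will eventually be $h^\nu/\eps$. We want to
turn $p_\eps+\eps\mu R_0$ into a function of $I$.

Let $D_\rho$ be the complex domain where $|\Im x_1|,|\xi_1|<\rho$, and where
$|\Im x_2|,|\xi_2|<\rho$ for type I, or $|x_2|^2+|\xi_2|^2<\rho^2$ for type II.
Let $\|\cdot\|_\rho$ be the supremum norm on $D_\rho$. The flows of $I_1$ and
$I_2$ define a torus action on $D_\rho$. A holomorphic function has a Fourier
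series
\[
a=\sum_{n\in\Z^2}a^{(n)},\qquad H_{I_j}a^{(n)}=in_ja^{(n)},
\]
and $a^{(0)}$ is a holomorphic function of $I$. Using the flows for complex
times, we get $\|a^{(n)}\|_{\rho-\delta}\le e^{-\delta|n|/C}\|a\|_\rho$.

Fix a holomorphic function $r^0(I)$ with $\Im\partial_{I_2}r^0(0)\ne0$, such as
$i\av q$. Let $\rho$ and $\eps\in\R$ be small, and let $F=f(I_1)+\eps r(I)$, with
$\partial_Ir$ close to $\partial_Ir^0(0)$ on $D_\rho$. The equation
$\{F,G\}=\eps(a-a^{(0)})$ has the solution
\begin{equation}\label{L}
G=L_Fa:=\sum_{n\ne0}\frac{\eps}{i\,n\cdot\partial_IF}\,a^{(n)} .
\end{equation}
There are no small divisors. If $n_1=0$, the multiplier is
$(in_2\partial_{I_2}r)^{-1}$. If $n_1\ne0$, then
$|n\cdot\partial_IF|\ge|n_1|/C$, because $\partial_{I_2}r/\partial_{I_1}F$ stays
in a compact subset of $\C\setminus\R$. Hence
\begin{equation}\label{Lest}
\|L_Fa\|_{\rho-\delta}\le C\delta^{-2}\|a\|_\rho,\qquad
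\|\partial_{x_1}L_Fa\|_{\rho-\delta}\le C|\eps|\delta^{-2}\|a\|_\rho .
\end{equation}
If $r$ and $a$ are smooth in $\lambda$, so is $L_Fa$, including at $\eps=0$,
since each $\lambda$-derivative of the multipliers grows at most polynomially in
$n$.

\begin{lemma}\label{newton}
Let $a=\cO(\lambda)$ be holomorphic on $D_\rho$ and smooth in $\lambda$. For
small $\lambda$ there is a Hamiltonian $G_t$, $0\le t\le1$, holomorphic on
$D_{\rho/2}$ and smooth in $\lambda$ uniformly in $t$, with $G_t=\cO(\lambda)$
and $\partial_{x_1}G_t=\cO(\eps\lambda)$, whose time one flow $\Gamma$ satisfies
\[
\bigl(f(I_1)+\eps(r^0+a)\bigr)\circ\Gamma=f(I_1)+\eps r_0(I,\lambda)
\quad\text{on }D_{\rho/3}.
\]
Here $r_0=r^0+\cO(\lambda)$ is holomorphic in $I$ and smooth in $\lambda$.
\end{lemma}

\begin{proof}
Given $F$ and $a$, put $G=L_Fa$. Differentiating
$(F+\eps ta+\eps(1-t)a^{(0)})\circ\exp tH_G$ in $t$, we get
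\begin{gather*}
(F+\eps a)\circ\exp H_G=F+\eps a^{(0)}+\eps a',\\
a'=\int_0^1\{G,\,ta+(1-t)a^{(0)}\}\circ\exp tH_G\,dt .
\end{gather*}
By (\ref{Lest}) and the Cauchy inequalities, if $\|a\|_\rho\le\delta^4/C$, the
flow is defined on $D_{\rho-\delta}$, and
\begin{equation}\label{quad}
\|a'\|_{\rho-\delta}\le C\delta^{-4}\|a\|_\rho^2,\qquad
\|\partial_Ia^{(0)}\|_{\rho-\delta}\le C\delta^{-1}\|a\|_\rho .
\end{equation}
Start from $r_1=r^0$, $a_1=a$, and iterate with $r_{j+1}=r_j+a_j^{(0)}$,
$a_{j+1}=a_j'$ and $\delta_j=2^{-j-1}\rho$. We get
$\|a_j\|\le(C|\lambda|)^{2^{j-1}}$ on the successive domains, all of which contain
$D_{\rho/2}$. The $\partial_Ir_j$ stay close to $\partial_Ir^0$, and the $r_j$
converge to a limit $r_0$. Let $G^j$ be the generator at step $j$, and put
$G_t=2^jG^j$ for $2^{-j}<t\le2^{1-j}$. The time one flow of $G_t$ is
$\exp H_{G^1}\circ\exp H_{G^2}\circ\cdots$, which gives the required identity.
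The bounds on $G_t$ follow from (\ref{Lest}).

To prove smoothness, fix $\ell$ and use the $C^\ell$ norm in the variable
$\lambda/s$, where $0<s\le1$. The estimates for one step hold in this norm as
long as $\partial_Ir$ is bounded in it. The constants and the powers of $\delta$
depend on $\ell$, but not on $s$. Choose $j$ so large that $\|a_j\|$ lies below
the corresponding threshold for quadratic convergence; this is possible since the
threshold is a power of $\delta_j$ times a constant. Then choose $s$ so small
that the derivatives of $a_j$ and $\partial_Ir_j$ contribute arbitrarily little
to the norm. From step $j$ on, the iteration converges quadratically in $C^\ell$.
\end{proof}

\begin{remark}\label{aa}
The lemma also gives $\Theta$ for type II. Darboux coordinates, extended along
the $H_\tau$-flow, give $\tau=\xi_1$. After a $\xi_1$-dependent affine change of
$(x_2,\xi_2)$, compensated in $x_1$, we have
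$\Re\av q=b_0(\xi_1)+b_1(\xi_1)I_2+\cO(|(x_2,\xi_2)|^3)$ with $b_1(0)\ne0$.
Dilating $(x_2,\xi_2)$ by $\mu$ and dividing by $\mu^2$ turns the last two terms
into $b_1I_2+\cO(\mu)$. For $i$ times this function, the lemma produces a real
$G_t$ independent of $x_1$ and $\eps$. It remains to apply the flow of
$\mu^2G_t(\xi_1,x_2/\mu,\xi_2/\mu)$ for a small fixed $\mu>0$.
\end{remark}

To use Proposition \ref{sim}, we have to cut off holomorphic flows.

\begin{lemma}\label{cut}
Let $K\subset\Omega\subset\subset T^*M$, with $K$ compact and $\Omega$ open. Let
$G_t$ be holomorphic and small in a fixed complex neighborhood of
$\overline\Omega$. There is a $C^\infty$ map $\kappa_G:T^*M\to Z$ with
$\kappa_G^*\sigma=\sigma$, equal to the time one flow of $G_t$ near $K$, and to
the identity outside a fixed compact subset of $\Omega$. It depends smoothly on
$G$, and it is the identity for $G=0$. If $\Omega$ and $G_t$ are invariant under
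the circle action, then $\kappa_G$ commutes with the action, and
$\tau\circ\kappa_G=\tau$.
\end{lemma}

\begin{proof}
Take a real $\chi\in C_0^\infty(Z)$ equal to 1 near $K$, with support in the
complex neighborhood and meeting $T^*M$ inside $\Omega$. Choose it invariant if
$\Omega$ is. Since $\Im\sigma$ is non-degenerate on $Z$, there is a unique real
vector field $X_t$ for which the 1-form
\[
\beta_t=\iota_{X_t}\sigma+d(\chi G_t)
\]
is real. Where $\chi$ is locally 0 or 1, $X_t$ generates the holomorphic flow of
$\chi G_t$, and $\beta_t=0$. Let $\Gamma_t$ be the flow of $X_t$. By Cartan's
formula, we have on $T^*M$
\[
\Gamma_1^*\sigma=\sigma+d\beta,\qquad\beta=\int_0^1\Gamma_t^*\beta_t\,dt .
\]
The form $\beta$ is real and small, vanishes near $K$, and has compact support in
$\Omega$. Define $X'_t$ on $T^*M$ by $\iota_{X'_t}(\sigma+t\,d\beta)=-\beta$. Its
time one flow $\Gamma'$ satisfies $\Gamma'^*(\sigma+d\beta)=\sigma$, so we can
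take $\kappa_G=\Gamma_1\circ\Gamma'$.

In the invariant case every step commutes with the action. Together with
$\kappa_G^*\sigma=\sigma$, this gives $d(\tau\circ\kappa_G-\tau)=0$. The function
$\tau\circ\kappa_G-\tau$ has compact support in $\Omega$, so it vanishes.
\end{proof}

Near $p^{-1}(0)$, integration along the orbits gives an analytic solution $G^0$
of $H_pG^0=q-\av q$. Then
\[
p_\eps\circ\exp(i\eps H_{G^0})=p+i\eps\av q+\cO(\eps^2).
\]
Let $\kappa'$ be the cutoff of this flow given by Lemma \ref{cut}, unchanged near
$p^{-1}(0)$. On a small $D_\rho$ we have
\[
(p_\eps+\eps\mu R_0)\circ\kappa'=f(I_1)+\eps(i\av q+a),\qquad a=\cO(\lambda).
\]
Let $G_t$ be given by Lemma \ref{newton}, and let $\kappa''$ be the cutoff of its
flow in the real part $\Omega$ of $D_{\rho/4}$, unchanged near $\Lambda$. The
Hamiltonian $G_t$ differs from its average in $x_1$ by $\cO(\eps\lambda)$. Lemma
\ref{cut} therefore gives $\tau\circ\kappa''=\tau+\cO(\eps\lambda)$. Since
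$\kappa'$ is holomorphic near $\overline\Omega$, we can form
$\kappa=\kappa'\circ\kappa''$. This proves the following.

\begin{prop}\label{geo}
There is a family $\kappa_\lambda$ as in Proposition {\rm\ref{sim}}, holomorphic
near $\Lambda$, such that
\begin{align}
(p_\eps+\eps\mu R_0)\circ\kappa&=f(I_1)+\eps r_0(I,\lambda)
&&\text{near }\Lambda,\label{loc}\\
p_\eps\circ\kappa&=p+i\eps\av q+\cO(\eps\lambda)
&&\text{near }p^{-1}(0),\label{glob}
\end{align}
where $r_0=i\av q+\cO(\lambda)$. For $\eps=0$, the map $\kappa$ is the identity
outside a compact subset of $\Omega$, commutes with the circle action, and
preserves $\tau$.
\end{prop}

\section{Normal form and quasi-eigenvalues}\label{s4}

Let $W$ and $\cK_\lambda$ be associated with this $\kappa$. The lower order terms
of $W^{-1}P_0W$ could be much larger than $\eps$. The next lemma removes them
without computing them.

\begin{lemma}\label{rigid}
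After multiplying $W$ on the right by an invertible pseudodifferential operator,
we have $\cK_{0,\mu}f(\tau)=f(\tau)$ on $\Omega$. The formal symbol of this
operator is smooth in $\mu$, holomorphic near $\Lambda$, and equal to $1$ outside
a compact subset of $\Omega$.
\end{lemma}

\begin{proof}
Write $\cK=\cK_{0,\mu}$, and suppose that $\cK\tau=\tau+h^ja+\cO(h^{j+1})$ for
some $j\ge1$. The function $a$ is supported in a fixed invariant compact subset
of $\Omega$, and is holomorphic near $\Lambda$. Conjugation by the operator with
symbol $e^{ih^{j-1}b}$ adds $\partial_{x_1}b$ to $a$. Choosing $b$ by integration
in $x_1$, we may assume that $a$ is independent of $x_1$. We show that then
$a=0$.

Let $c$ be holomorphic with $D_{x_1}c=nc$, so that $[\tau,c]=hnc$. By
multiplicativity, $\cK c=\sum h^lc_l$ satisfies $[\cK\tau,\cK c]=hn\,\cK c$. The
coefficient of $h^{j+1}$ in this identity is
\[
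(D_{x_1}-n)c_j-i\{a,c_0\}=0 .
\]
The first term has no $n$-th Fourier mode in $x_1$. The second term consists of
this mode alone, because $c_0=c\circ\kappa$ and $\kappa$ commutes with the circle
action. Hence $\{a,c\circ\kappa\}=0$. Take for $c$ the functions $e^{ix_1}$,
$\xi_1$, $\xi_2$, and $e^{ix_2}$ or $x_2$. The differentials of the functions
$c\circ\kappa$ span the complexified cotangent spaces, so $a$ is constant. Having
compact support, it vanishes.

Induction on $j$ and Borel summation give $\cK\tau=\tau$. Then $\cK$ fixes all
polynomials in $\tau$. It also fixes $f(\tau)$, since each coefficient of
$\cK f(\tau)$ involves only finitely many derivatives of $f$ at
$\tau\circ\kappa=\tau$.
\end{proof}

Consider now, with $\eps,\mu,h$ still independent, the formal symbol
\[
\cK_\lambda\bigl(P_\eps+(\eps\mu-h^\nu)R\bigr).
\]
For $\eps=0$ it equals $f(\tau)$, by Lemmas \ref{P0} and \ref{rigid}. Its leading
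term is given by (\ref{loc}). On a fixed $D_\rho$ it therefore has the form
\begin{equation}\label{form}
F+\eps(hQ_1+h^2Q_2+\dots),\qquad F=f(I_1)+\eps r_0(I,\lambda),
\end{equation}
with $Q_j$ holomorphic and smooth in $\lambda$.

Suppose that $Q_1,\dots,Q_{j-1}$ are functions of $I$. Conjugate by the operator
with symbol $e^{ih^{j-1}b}$, where $b=-L_FQ_j$. This adds
$h^j\{F,b\}+\cO(h^{j+1})$ to the symbol, so $Q_j$ is replaced by the function
$Q_j^{(0)}$ of $I$. The form (\ref{form}) is preserved: for $\eps=0$, $b$ is
independent of $x_1$ by (\ref{Lest}), so the conjugation leaves $f(\tau)$
unchanged. The domain is also preserved, since $L_F$ acts on the holomorphic
functions on the open set $D_\rho$. By induction, all the $Q_j$ become functions
of $I$.

For a function $G(I)$, the Weyl symbol of the operator $G(I^w)$ is $G(I)$ plus
terms $h^j(\mathcal D_jG)(I)$, $j\ge1$, where the $\mathcal D_j$ are differential
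operators with polynomial coefficients. These terms vanish for type I, and also
when $G$ depends on $I_1$ alone. Inverting this relation order by order, we write
our operator as a function of $I^w$. Borel summation gives
\begin{equation}\label{Phat}
\widehat P(I,\eps,\mu;h)\sim f(I_1)+\eps\sum_{j\ge0}h^jr_j(I,\eps,\mu),
\qquad r_0=i\av q(I)+\cO(|\eps|+|\mu|),
\end{equation}
in the space of functions holomorphic in $I$ near $0\in\C^2$ and smooth in
$(\eps,\mu)$ near $0\in\R^2$.

From now on, let $\eps>0$ and $\mu=h^\nu/\eps$. Then $h\le|\lambda|$, and the
formal symbol just studied is that of
\[
\widetilde P=W^{-1}P_\eps W .
\]
We also need a rough global description of this operator. Its formal symbol
satisfies
\[
\cK_\lambda P_\eps-P_0=(\cK_\lambda P_\eps-\cK_{0,\mu}P_0)+(\cK_{0,\mu}P_0-P_0).
\]
The first term vanishes for $\eps=0$, and its leading part is
$p_\eps\circ\kappa-p$, which is described by (\ref{glob}). The second term is
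supported in $\Omega$, where it equals $h^\nu(\cK_{0,\mu}R-R)=\cO(\eps\mu)$. The
remainder after three terms in $h$ is $\cO(h^3)=\cO(\eps\lambda)$. Together with
the local normal form, this gives:

\begin{prop}\label{nf}
{\rm (i)} We have $\widetilde P=P_0+\eps Q$, where $Q=\cO(1):H(m)\to L^2$ has the
symbol $i\av q+\cO(\lambda)$ near $p^{-1}(0)$.

\noindent{\rm (ii)} For each component of $\Lambda$ there is a uniformly bounded
Fourier integral operator $J$ associated with $\Theta$, with a uniformly bounded
microlocal inverse, such that
$J^{-1}\widetilde PJ=\widehat P(I^w,\eps,\mu;h)$ microlocally in a fixed
neighborhood of $\{I=0\}$.
\end{prop}

Fix a small $c>0$ such that $\{|I|\le 2c\}$ lies in these neighborhoods. The
\emph{quasi-eigenvalues} are the numbers
\begin{equation}\label{quasi}
\widehat P\Bigl(I(k),\eps,\frac{h^\nu}\eps;h\Bigr),\qquad|I(k)|<c,
\end{equation}
with $I(k)$ as in (\ref{lattice}), taken over all components of $\Lambda$ and
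counted with repetitions. There are $d=\cO(h^{-2})$ of them.

\section{The global spectral problem}\label{s5}

We first show that approximate solutions cannot avoid $\Lambda$.

\begin{lemma}\label{conc}
Let $X$ be a compactly microlocalized pseudodifferential operator which is
elliptic on $\Lambda$. There is a $C_0>0$ such that for $\eps,\mu\le1/C_0$,
$z\in\cR_{C_0}$ and $u\in H(m)$,
\[
\|u\|\le C_0\bigl(\eps^{-1}\|(\widetilde P-z)u\|+\|Xu\|\bigr).
\]
\end{lemma}

\begin{proof}
Otherwise there is a sequence along which $\eps,\mu,h,z\to0$, $\Im z/\eps\to F_0$,
and
\[
\|u\|=1,\qquad\|(\widetilde P-z)u\|=o(\eps),\qquad Xu\to0 .
\]
By (\ref{ell}) and Proposition \ref{nf}(i), $u$ is bounded in $H(m)$ and
$P_0u\to0$. So a subsequence has a semiclassical measure $\omega$
\cite[Chapter 5]{Zw}, which is a probability measure on the compact set
$p^{-1}(0)$. It vanishes near $\Lambda$, since $Xu\to0$.

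Let $B$ be selfadjoint and compactly microlocalized, with principal symbol
$\chi(p)(\Re\av q-F_0)$, where $\chi$ has small support and $\chi(0)=1$. This
symbol Poisson commutes with $p$, so $[B,P_0]=\cO(h^2)=o(\eps)$. Therefore
\begin{align*}
\frac1\eps\Im((\widetilde P-z)u|Bu)
&=\frac1{2i\eps}([B,P_0]u|u)+\Im(BQu|u)-\frac{\Im z}\eps(Bu|u)\\
&\longrightarrow\int(\Re\av q-F_0)^2\,d\omega .
\end{align*}
The left hand side tends to 0, so $\omega$ is carried by $\Lambda$. This is a
contradiction.
\end{proof}

Let $D$ be the diagonal $d\times d$ matrix with the entries (\ref{quasi}).
Identify $\C^d$ with the direct sum, over the components, of the spans of the
joint eigenfunctions with $|I(k)|<c$. Let $R_-:\C^d\to L^2$ be the restriction of
the operators $J$. Let $R_+:L^2\to\C^d$ be given by the $J^{-1}$ followed by the
orthogonal projections. Both are uniformly bounded. The projections are
microlocalized in $\{|I|\le c\}$, so Proposition \ref{nf}(ii) gives, modulo
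$\cO(h^\infty)$ in norm,
\[
\widetilde PR_-\equiv R_-D,\qquad R_+\widetilde P\equiv DR_+,\qquad R_+R_-\equiv1 .
\]
Replacing $R_+$ by $(R_+R_-)^{-1}R_+$, we make the last relation exact. Then
$\Pi=R_-R_+$ is a uniformly bounded projection, and the operator
\[
P'=R_-DR_++(1-\Pi)\widetilde P(1-\Pi)
\]
satisfies $\|\widetilde P-P'\|=\cO(h^\infty)$.

Choose $X$ in Lemma \ref{conc} with microsupport in the sets $\{|I|<c/2\}$. Then
$X(1-\Pi)=\cO(h^\infty)$, and the lemma gives
\[
\|(P'-z)u\|\ge\frac\eps{2C_0}\|u\|,\qquad u\in H(m)\cap\ker\Pi,\quad
z\in\cR_{C_0}.
\]
On the range of $\Pi$, the operator $P'$ acts as $D$. Also $P'-z$ has index 0,
being a finite rank perturbation of $\widetilde P-z$. So the eigenvalues of $P'$
in $\cR_{C_0}$ are those of $D$, with the same multiplicities, and
\[
\|(P'-z)^{-1}\|\le\cO(1)\Bigl(\frac1\eps+\frac1{{\rm dist}(z,{\rm Spec}\,D)}\Bigr),
\qquad z\in\cR_{C_0}.
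\]

Fix $L\ge5$, and let $\mathcal U$ be the union of the open discs of radius $h^L$
around the quasi-eigenvalues. For small $h$, a Neumann series shows that
$P'+t(\widetilde P-P')-z$ is invertible for $0\le t\le1$ and
$z\in\cR_{C_0}\setminus\mathcal U$. The components of $\mathcal U$ have diameter
$\cO(h^{L-2})=o(\eps)$. Those that meet $\cR_{2C_0}$ thus have their closure in
$\cR_{C_0}$. For each of them, the rank of the spectral projection of
$P'+t(\widetilde P-P')$ is independent of $t$. Since $\widetilde P$ is similar to
$P_\eps$, we have proved the main result.

\begin{theo}\label{main}
Make the assumptions of Section {\rm\ref{s1}}. Let $\nu=1$, or let $\nu=2$ and
assume that the subprincipal symbol of $P_0$ vanishes. To each component of
$\Lambda$ there corresponds a function $\widehat P(I,\eps,\mu;h)$, holomorphic in
$I$ and smooth in $(\eps,\mu)$ near $0$, with the expansion {\rm(\ref{Phat})},
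such that the following holds for $C>0$ large enough. If
\[
Ch^\nu\le\eps\le1/C,
\]
then the eigenvalues of $P_\eps$ in the rectangle {\rm(\ref{rect})}, counted with
algebraic multiplicity, are given modulo $\cO(h^\infty)$ by the numbers
{\rm(\ref{quasi})}.

More precisely, let $L\ge5$ and let $h$ be small enough depending on $L$. The
spectrum in $\cR_C$ lies in the union of the discs of radius $h^L$ centered at
these numbers. Each component of this union that meets $\cR_C$ contains as many
eigenvalues as centers.
\end{theo}

It remains to read off the statements of \cite{HiSj}. Their ranges of $\eps$ are
contained in ours for small $h$, and their $p(\xi_1)$ is our $f(I_1)$.

If $\Lambda$ is a single torus, we get Theorems 6.2 and 6.4. For real $I$, the
map $I\mapsto(\Re\widehat P,\eps^{-1}\Im\widehat P)$ is $C^1$-close to the local
diffeomorphism $(f(I_1),\Re\av q(I))$. The quasi-eigenvalues are therefore
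$\eps h/\cO(1)$ apart, and each of them corresponds to exactly one simple
eigenvalue. Theorem 6.2 also asserts that $r_j=\cO(\eps+h/\eps)$ for $j\ge1$ when
$\nu=1$. As $h=\eps\mu$ in that case, we achieve this by replacing $r_0$ by
$r_0+\eps\mu r_1$, and $r_j$ by $\eps\mu r_{j+1}$ for $j\ge1$.

If $F_0$ is the minimum of $\Re\av q$ on $p^{-1}(0)$ and all components are of
type II, we get Theorems 6.6 and 6.7 by writing $\widehat P=f(I_1)+i\eps G$ for
each orbit. At the origin, the leading term $G_0=-ir_0$ satisfies $\Re G_0=F_0$
and $\partial_{I_2}\Re G_0>0$. When $p^{-1}(0)$ is connected, as is assumed in
\cite{HiSj}, all the orbits have the same $S_1$ and $k_1^0$. Indeed, the action
and the Maslov index of the orbit over the time $T(0)$ are locally constant on
$p^{-1}(0)$, by Stokes' formula and by homotopy invariance. For a maximum, the
sign of $\partial_{I_2}\Re G_0$ is reversed.

\appendix
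\section{Matrix elements between wave packets}

We prove Lemma \ref{packets}. Estimates of this kind are standard in the theory
of FBI transforms \cite{Sj1,HeSj,Sj2}.

Let first $M=\R^2$, and let $A(w;h)$ denote the Weyl symbol. A Gaussian integral
gives
\[
(A\varphi_\beta|\varphi_{\bar\alpha})=\frac{e^{i\Psi/h}}{\pi h^2}
\int_{\R^4}A(w;h)\,e^{-(w-w_0)^2/h}\,dw,
\]
where
\begin{align*}
\Psi&=\tfrac12(\alpha_\xi+\beta_\xi)\cdot(\alpha_x-\beta_x)
+\tfrac i4(\alpha-\beta)^2,\\
w_0&=\tfrac12(\alpha+\beta)+\tfrac i2(\beta_\xi-\alpha_\xi,\ \alpha_x-\beta_x).
\end{align*}
Near the diagonal, we move the contour to $w_0+\R^4$ and Taylor expand $A$ at
$w_0$. This gives (a).

For real $\alpha,\beta$ we have $\Im\Psi=|\Im w_0|^2=|\alpha-\beta|^2/4$. If
$|\alpha-\beta|\ge r$, we move the contour by a small fixed distance in the
direction $i\Im w_0$, and get the bound $\cO(e^{-|\alpha-\beta|/Ch})$ for $\beta$
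near $K$. Adding imaginary parts of size $\delta$ to $\alpha$ and $\beta$ costs at
most a factor $e^{C\delta(1+|\alpha-\beta|)/h}$, so the bound persists for small
$\delta$. This gives (b). It also gives (c), with
\[
Eu=\int\chi_\infty(\alpha)\,(u|\varphi_\alpha)\,\varphi_\alpha\,d\alpha,
\]
where $\chi_\infty\ge0$ vanishes near $K$ and equals 1 near infinity. Here we use
that $\int(u|\varphi_\alpha)\varphi_\alpha\,d\alpha=u$.

Now let $M$ be compact. Then $A\varphi_\beta=a(x,\beta;h)\varphi_\beta$, where $a$
is a holomorphic symbol whose leading term is the principal symbol of $A$ at
$(x,d_x\phi)$. The matrix element is $h^{-1}$ times the integral over $M$ of
$e^{i\Phi/h}a$, where
\[
\Phi=\phi(x,\beta)-\overline{\phi(x,\bar\alpha)}
\]
extends holomorphically to a complexification of $M$. For real $\alpha,\beta$,
\[
\Im\Phi=\tfrac12(|x-\alpha_x|^2+|x-\beta_x|^2),\qquad
\Im\Phi+|\nabla_x\Re\Phi|^2\ge|\alpha-\beta|^2/C .
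\]
Moving $M$ by a small fixed multiple of $i\nabla_x\Re\Phi$, we get a contour on
which $\Im\Phi\ge|\alpha-\beta|^2/C$. This proves (b), first for real and then for
nearby complex points.

For $\alpha=\beta$ we have $\Phi=i(x-\alpha_x)^2$. The method of steepest descent
with holomorphic parameters \cite[Section 2]{Sj1} gives the expansion in (a), with
$\Psi$ the critical value of $\Phi$. On the diagonal the critical point is
$x=\alpha_x$, which gives the values of $\Psi$ and $d\Psi$ there. The lower bound
on $\Im\Psi$ follows by comparing the expansion for $A=1$ with the preceding
contour estimate as $h\to0$.

For (c), let $\Delta\ge0$ be the Laplacian associated with the induced metric and
the given density. The function $v=A\varphi_\beta$ is holomorphic and
$\cO(e^{C/h})$ in a fixed complex neighborhood of $M$. The Cauchy inequalities
give $\|\Delta^kv\|\le\cO(1)e^{C/h}(Ck)^{2k}$. Let $E=\chi_\infty(h^2\Delta)$,
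where $0\le\chi_\infty\le1$ is supported in $[r^2,\infty)$ and equals 1 near
infinity. For fixed $l$ and $k=[1/h]$,
\[
\|\Delta^lEv\|\le(h/r)^{2(k-l)}\|\Delta^kv\|
\le\cO(1)\,(r/h)^{2l}e^{C/h}(C/r)^{2k}.
\]
This is exponentially small if $r$ is fixed large enough, and $E$ then also
vanishes microlocally near $K$. \qed

\end{document}
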